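\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp spectral synthesis without Salem measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10; Secondary 28A80}
\keywords{spectral synthesis, Fourier ratio, Cantor measures}

\begin{document}

\begin{abstract}
Deodhar and Iosevich proved that a nonzero measure on $\mathbb{R}^n$ whose support has covering exponent $\alpha$, and whose Fourier ratio has decay exponent $\kappa$, cannot have its Fourier transform in $L^p$ for
$$p<\frac{2(n-2\kappa)}{\alpha-2\kappa},$$
and that this threshold is sharp for all $0\leq2\kappa<\alpha<n$. We give a short, self-contained proof of both statements. The sharp examples come from a single Cantor measure whose digits occur in randomly placed runs. Their integrability follows from Parseval's identity on a cyclic group and the triangle inequality, with no appeal to Salem measures or to pointwise Fourier decay. When $\kappa>0$ the examples also attain the critical exponent itself.
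\end{abstract}

\maketitle

\section{Introduction}

What does a measure on a thin set look like when its Fourier transform is as integrable as it can be? Two surfaces in $\mathbb{R}^3$ suggest an answer. The Fourier transform of a smooth bump on the sphere is in $L^p$ for $p>3$, and no two-dimensional surface does better. On the cylinder the flat direction confines the Fourier mass to a slab and the range shrinks to $p>4$, which turns out to be the best possible for this degree of concentration. An extremal measure should therefore be flat in some directions and have full cancellation in the others. In this paper the binary digits of a real number take the place of the directions, so that any proportion of them can be made flat.

Agranovsky and Narayanan \cite{AN04} showed that a nonzero function with spectrum on a $d$-dimensional $C^1$ submanifold of $\mathbb{R}^n$ is not in $L^p$ for $p\leq\frac{2n}{d}$, and Senthil Raani \cite{SR14} carried this over to fractal sets. Deodhar and Iosevich \cite{DI} found that the threshold rises when the Fourier transform is concentrated, and they determined by exactly how much. Their lower bound for $p$ is an interpolation argument. Most of the work lies in showing that it is sharp, and this is the part for which we give a different proof.

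\subsection{The Fourier ratio}

The definitions are those of \cite{DI}. Write $\widehat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}d\nu(x)$, and let $N(E,r)$ be the least number of balls of radius $r$ that cover $E$. The size hypothesis on a compact set $E\subset\mathbb{R}^n$ is
\begin{equation}\label{eq:covering}
N(E,r)\lesssim r^{-\alpha}\text{ for }0<r<1.
\end{equation}
Implied constants never depend on the scales $r$ and $R$ or on the level $j$ of a construction, and a subscript $\varepsilon$ marks dependence on $\varepsilon$.

Let $\psi\in C_c^\infty(B(0,1))$ be nonnegative and radial with integral one. Suppose that $\mu$ is a positive Radon measure, that $0\ne f\in L^2(\mu)$, and that $f\mu$ has compact support, in which case $f\mu$ is a finite complex measure. For $R\geq1$ put
$$H_R(\xi)=\widehat{f\mu}(\xi)\widehat\psi(R^{-1}\xi).$$
The Fourier ratio and its decay exponent are
$$\operatorname{FR}_{\mu,R}(f)=R^{-\frac n2}\frac{\|H_R\|_1}{\|H_R\|_2}
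\text{ and }
\kappa_\mu(f)=\liminf_{R\to\infty}\frac{-\log\operatorname{FR}_{\mu,R}(f)}{\log R}.$$
For $0\leq2\kappa<\alpha<n$, the critical exponent is
\begin{equation}\label{eq:pc}
p_c=\frac{2(n-2\kappa)}{\alpha-2\kappa}=2+\frac{2(n-\alpha)}{\alpha-2\kappa}.
\end{equation}

\subsection{The threshold and its sharpness}

The first statement is \cite[Theorem~1.2]{DI}.

\begin{theorem}\label{thm:synthesis}
Let $\mu$ and $f$ be as above, let the support of $f\mu$ obey \eqref{eq:covering} with $0<\alpha<n$, and put $\kappa=\kappa_\mu(f)$. Then $\widehat{f\mu}\notin L^p(\mathbb{R}^n)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $0\leq\kappa<\frac\alpha2$ and $1\leq p<p_c$;
\item[(ii)] $\kappa=\frac\alpha2$ and $1\leq p<\infty$;
\item[(iii)] $\kappa=0$ and $p=p_c=\frac{2n}{\alpha}$.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem~1.4]{DI}, with the addition of the case $p=p_c$ in part (iii).

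\begin{theorem}\label{thm:sharp}
For every $n\geq1$ and $0\leq2\kappa<\alpha<n$, there is a probability measure $\mu$ on $[0,1]^n$ such that
\begin{enumerate}
\item[(i)] $E=\operatorname{supp}\mu$ obeys \eqref{eq:covering} and has Hausdorff dimension $\alpha$;
\item[(ii)] $R^{-\kappa-\varepsilon}\lesssim_\varepsilon\operatorname{FR}_{\mu,R}(1)\lesssim_\varepsilon R^{-\kappa+\varepsilon}$ for all $\varepsilon>0$ and $R\geq1$;
\item[(iii)] $\widehat\mu\in L^p(\mathbb{R}^n)$ for all $p>p_c$, and also for $p=p_c$ if $\kappa>0$.
\end{enumerate}
\end{theorem}

\subsection{The method and its sources}

The example in \cite{DI} is built from the convolution of two measures. One is a Cantor measure with consecutive digits. The other is an Ahlfors--David regular Salem measure, which is taken from a theorem of Shmerkin \cite{Shmerkin} and transferred from the circle to the line. Its pointwise decay drives the $L^p$ estimate, and the dimension of the sumset is recovered from energy integrals.

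We use one Cantor measure and prove no pointwise decay for it. The $L^p$ norm of its Fourier transform is controlled by a product of finite $\ell^p$ norms, one for each level. The key observation is that for $p\geq2$ a complete digit set contributes the factor one, with no constant lost, and that a random union of runs of digits contributes one plus a summable error as soon as $p>p_c$. The same product at $p=1$ gives the Fourier ratio, and the dimension is found by counting digits. Beyond basic Fourier analysis, we quote only Hoeffding's inequality and the mass distribution principle.

Several ingredients are borrowed. From \cite{DI} we keep the growing bases, the consecutive digits, the spare factor $\frac12$ in each digit count, the passage to $\mathbb{R}^n$ by a product, and the deduction of (ii) from $L^1$ and $L^p$ bounds. Section~\ref{sec:synthesis} is a condensed form of their interpolation argument, arranged as in the finite group version of Iosevich, Li and Yu \cite[Theorem~1.1]{ILY}. The latter authors obtain sharp examples in $\mathbb{Z}_N^d$, endpoint included, from random unions of cosets, which are the one-scale counterpart of our runs. The product bound of Lemma~\ref{lem:product} occurs for $p=1$ in the proof of \cite[Lemma~3.1]{DI}, and for $p>2$, in a stronger form suited to extension estimates, in the work of J.~Li \cite[Section~2.2]{Li}. The approximation of the Dirichlet kernel by a random digit set goes back to {\L}aba and Pramanik \cite[Lemma~6.2]{LP09}, who follow Green \cite{Green02}. Lai, Shi and Xie \cite{LSX} achieve such an approximation deterministically and use it to build Salem measures. The versions needed here are all proved below.

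\section{Proof of the synthesis bound}\label{sec:synthesis}

One lemma gives Theorem~\ref{thm:synthesis} as well as the lower bound for the ratio in Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:synthesis},
\begin{equation}\label{eq:L2}
\|H_R\|_2\gtrsim R^{\frac{n-\alpha}{2}}\text{ for }R\geq1.
\end{equation}
If moreover $\widehat{f\mu}\in L^p(\mathbb{R}^n)$ for some $2<p<\infty$, then
\begin{equation}\label{eq:ratio-lower}
\operatorname{FR}_{\mu,R}(f)\gtrsim R^{-\frac\alpha2+\frac{n-\alpha}{p-2}}\text{ for }R\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Take a ball centered at the origin on which $|\widehat\psi|\geq\frac12$. The real analytic function $\widehat{f\mu}$ is nonzero at some point $\xi_0$ of this ball, so $|H_R(\xi_0)|\gtrsim1$ for $R\geq1$. Now $H_R$ is the Fourier transform of $g_R=(f\mu)*R^n\psi(R\,\cdot)$, and by \eqref{eq:covering} the support of $g_R$ has measure $O(R^{\alpha-n})$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
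$$1\lesssim|H_R(\xi_0)|\leq\|g_R\|_1\lesssim R^{\frac{\alpha-n}{2}}\|H_R\|_2,$$
which is \eqref{eq:L2}. H\"older's inequality in the form $\|H_R\|_2^{2p-2}\leq\|H_R\|_1^{p-2}\|H_R\|_p^p$, together with $\|H_R\|_p\leq\|\widehat{f\mu}\|_p\lesssim1$, then gives
$$\frac{\|H_R\|_1}{\|H_R\|_2}\gtrsim\|H_R\|_2^{\frac{p}{p-2}}\gtrsim R^{\frac{n-\alpha}{2}+\frac{n-\alpha}{p-2}},$$
which is \eqref{eq:ratio-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:synthesis}]
If $\widehat{f\mu}\in L^p$ with $2<p<\infty$, then \eqref{eq:ratio-lower} gives $\kappa\leq\frac\alpha2-\frac{n-\alpha}{p-2}$. By \eqref{eq:pc}, this means that $\kappa<\frac\alpha2$ and $p\geq p_c$. Thus (i) and (ii) hold for $p>2$, and they follow for smaller $p$ because $\widehat{f\mu}$ is bounded and $p_c>2$.

For (iii), consider the operators $G\mapsto R^{\frac{\alpha-n}{2}}\widehat\psi(R^{-1}\cdot)G$ from $L^{\frac{2n}{\alpha}}$ to $L^2$. By H\"older's inequality and scaling, their norms are at most $\|\widehat\psi\|_{\frac{2n}{n-\alpha}}$. As $R\to\infty$ they tend to zero at every $G$ in the dense subspace $L^2\cap L^{\frac{2n}{\alpha}}$, and hence at every $G\in L^{\frac{2n}{\alpha}}$. By \eqref{eq:L2}, the function $\widehat{f\mu}$ is not in this space.
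\end{proof}

\section{Construction of the extremal measures}\label{sec:construction}

For a nonempty finite set $A\subset\mathbb{Z}$, write
$$m_A(x)=\frac{1}{\#A}\sum_{d\in A}e^{-2\pi idx},$$
and let $D_L=m_{\{0,\ldots,L-1\}}$ be the normalized Dirichlet kernel. Given an integer base $b\geq2$, we measure a $1$-periodic function $m$ by the norm
$$\|m\|_{p,b}=\sup_{x\in\mathbb{R}}\left(\sum_{k=0}^{b-1}\left|m\left(x+\frac kb\right)\right|^p\right)^{\frac1p}.$$
We first reduce Fourier estimates for a Cantor measure to these norms, then find digit sets for which they are small, and finally choose the parameters.

\subsection{Reduction to one level}

Given bases $b_j\geq2$ and nonempty sets $A_j\subset\{0,\ldots,b_j-1\}$ for $j\geq1$, put $B_0=1$ and $B_j=b_1\cdots b_j$. The associated Cantor measure $\nu$ is the law of $\sum_{j\geq1}\frac{X_j}{B_j}$, where the $X_j$ are independent and $X_j$ is uniform on $A_j$.

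\begin{lemma}\label{lem:product}
For $1\leq p<\infty$ and $j\geq1$,
$$\int_{-B_j}^{B_j}|\widehat\nu(\xi)|^pd\xi\leq2\prod_{i=1}^j\|m_{A_i}\|_{p,b_i}^p.$$
\end{lemma}

\begin{proof}
Let $F_j(\xi)=\prod_{i\leq j}|m_{A_i}(B_i^{-1}\xi)|^p$, with $F_0=1$. This function has period $B_j$, and $|\widehat\nu|^p\leq F_j$ by independence. Writing $\xi=u+kB_{j-1}$, we have
$$\int_0^{B_j}F_j
=\int_0^{B_{j-1}}F_{j-1}(u)\sum_{k=0}^{b_j-1}\left|m_{A_j}\left(\frac{u}{B_j}+\frac{k}{b_j}\right)\right|^pdu
\leq\|m_{A_j}\|_{p,b_j}^p\int_0^{B_{j-1}}F_{j-1},$$
and the lemma follows by induction.
\end{proof}

\subsection{The digit sets}

The digits are arranged in $K$ runs of length $L$. The position within a run plays the part of the flat direction of the cylinder, and the random placement of the runs plays the part of curvature.

\begin{lemma}\label{lem:digits}
Let $b\geq2$, $K$ and $L$ be positive integers such that $KL$ divides $b$. There is a set $A\subset\{0,\ldots,b-1\}$ with $KL$ elements such that
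\begin{align}
\|m_A\|_{p,b}&\leq1+C\sqrt{\frac{\log b}{K}}\left(\frac bL\right)^{\frac1p}\text{ for all }2\leq p<\infty,\label{eq:digit-p}\\
\|m_A\|_{1,b}&\leq C\left(1+\sqrt{\frac{\log b}{K}}\,\frac bL\right)\log b,\label{eq:digit-1}
\end{align}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Put $M=\frac bL$, split $\{0,\ldots,M-1\}$ into $K$ parts of equal size, and pick $d_k$ uniformly from the $k$th part, independently for $1\leq k\leq K$. The $d_k$ are distinct, and $P=m_{\{d_1,\ldots,d_K\}}$ satisfies $\mathbb{E}P(y)=D_M(y)$ for every $y$.

Hoeffding's inequality \cite[Theorem~2]{Hoeffding} states that the average of $K$ independent random variables with values in $[-1,1]$ differs from its mean by more than $u$ with probability at most $2e^{-Ku^2/2}$. Define $u>0$ by $e^{Ku^2/2}=8b^2$, and apply the inequality to the real and imaginary parts of $P$ at the $b^2$ points of $b^{-2}\mathbb{Z}\cap[0,1)$. The probabilities of failure add up to at most $\frac12$, so we can fix the $d_k$ in such a way that $|P-D_M|\leq2u$ on $b^{-2}\mathbb{Z}$. Since $|(P-D_M)'|\leq4\pi b$ and $K\leq b$,
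$$\eta=\sup_{y\in\mathbb{R}}|P(y)-D_M(y)|\leq2u+\frac{2\pi}{b}\lesssim\sqrt{\frac{\log b}{K}}.$$

Let $A=\{Ld_k+l:1\leq k\leq K,\ 0\leq l<L\}$. Then $m_A(x)=P(Lx)D_L(x)$, while $D_b(x)=D_M(Lx)D_L(x)$. Hence $|m_A-D_b|\leq\eta|D_L|$ everywhere, and the triangle inequality gives
\begin{equation}\label{eq:triangle}
\|m_A\|_{p,b}\leq\|D_b\|_{p,b}+\eta\|D_L\|_{p,b}.
\end{equation}

It remains to bound $\|D_Q\|_{p,b}$ for $1\leq Q\leq b$. Parseval's identity on $\mathbb{Z}/b\mathbb{Z}$ shows that $\sum_k|D_Q(x+\frac kb)|^2=\frac bQ$ for every $x$. As $|D_Q|\leq1$, it follows that
$$\|D_Q\|_{p,b}\leq\left(\frac bQ\right)^{\frac1p}\text{ for }p\geq2.$$
For $p=1$ we also use $|D_Q(y)|\leq(2Q\operatorname{dist}(y,\mathbb{Z}))^{-1}$, which comes from summing the geometric series. For each integer $i\geq0$, at most two of the $b$ points $x+\frac kb$ have their distance to $\mathbb{Z}$ in $[\frac ib,\frac{i+1}{b})$, so
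$$\|D_Q\|_{1,b}\leq2+\sum_{i=1}^b\frac{b}{Qi}\lesssim\frac bQ\log b.$$
Substituting the cases $Q=b$ and $Q=L$ into \eqref{eq:triangle} proves both estimates.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Put $a=\frac\alpha n$ and $t=\frac{2\kappa}{n}$, so that $0\leq t<a<1$, and for $j\geq1$ define
$$h_j=\max\{0,\lfloor aj-1\rfloor\}\text{ and }\ell_j=\max\{0,\lfloor tj-\sqrt j\rfloor\}.$$
Since $0\leq\ell_j\leq h_j\leq j$, Lemma~\ref{lem:digits} applies with
$$b_j=2^j,\quad K_j=2^{h_j-\ell_j},\quad L_j=2^{\ell_j},$$
and provides a set $A_j$ of $2^{h_j}$ digits. Let $\nu$ be the associated Cantor measure and let $\mu=\nu^{\otimes n}$, so that $\widehat\mu(\xi)=\widehat\nu(\xi_1)\cdots\widehat\nu(\xi_n)$. Here $B_j=2^{j(j+1)/2}$, and so any factor of size $2^{O(j^{3/2})}$ is $\lesssim_\varepsilon B_{j-1}^\varepsilon$. It is enough to consider $0<\varepsilon<a$.

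We begin with (i). The partial sum $\sum_{i\leq j}\frac{X_i}{B_i}$ is uniformly distributed on $T_j=2^{h_1+\cdots+h_j}$ distinct points of $B_j^{-1}\mathbb{Z}$, and the rest of the series lies in $[0,B_j^{-1}]$. We have $h_i\geq ai-2$ for all $i$ and $h_i\leq ai-1$ for $i\geq\frac1a$, whence
$$4^{-j}B_j^a\leq T_j\lesssim2^{-j}B_j^a\text{ for }j\geq0.$$
Given $0<r<1$, choose $j\geq1$ with $B_j^{-1}\leq r<B_{j-1}^{-1}$. The support of $\nu$ is covered by $T_j\lesssim B_{j-1}^a\leq r^{-a}$ closed intervals of length $r$, so $E=(\operatorname{supp}\nu)^n$ obeys \eqref{eq:covering} and has Hausdorff dimension at most $\alpha$. If the full sum lies in $[x-r,x+r]$, then the partial sum of order $j-1$ has at most three possible values, and so
$$\nu([x-r,x+r])\leq\frac{3}{T_{j-1}}\leq8^jB_j^{-a}\lesssim_\varepsilon r^{a-\varepsilon}.$$
Every ball of radius $r$ therefore has $\mu$-measure $\lesssim_\varepsilon r^{\alpha-n\varepsilon}$. By the mass distribution principle \cite[Section~4.1]{Falconer}, the dimension of $E$ is at least $\alpha-n\varepsilon$, and (i) follows.

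Both Fourier estimates come from one calculation. Put
$$\gamma(p)=\frac{1-t}{p}-\frac{a-t}{2}\text{ and }\delta_j=tj-\ell_j.$$
The function $\gamma$ is strictly decreasing and vanishes at $p_c>2$, and $0\leq\delta_j\leq\sqrt j+1$. Since $h_j\geq aj-2$, the error term in Lemma~\ref{lem:digits} satisfies
\begin{equation}\label{eq:error}
\sqrt{\frac{\log b_j}{K_j}}\left(\frac{b_j}{L_j}\right)^{\frac1p}
\lesssim\sqrt j\,2^{\frac{\ell_j-aj}{2}+\frac{j-\ell_j}{p}}
=\sqrt j\,2^{\gamma(p)j-(\frac12-\frac1p)\delta_j}\text{ for }1\leq p<\infty.
\end{equation}

For $p>p_c$ the right side of \eqref{eq:error} is summable in $j$, because $\gamma(p)<0$. If $\kappa>0$ it is summable for $p=p_c$ too, because then $\delta_j\geq\sqrt j$ for $j\geq t^{-2}$. In both cases \eqref{eq:digit-p} shows that the products in Lemma~\ref{lem:product} remain bounded as $j\to\infty$. Thus $\widehat\nu\in L^p(\mathbb{R})$ and $\widehat\mu\in L^p(\mathbb{R}^n)$, which proves (iii).

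We turn to (ii). By (i) and (iii), the estimate \eqref{eq:ratio-lower} holds with $f=1$ for every finite $p>p_c$. Its exponent tends to $-\kappa$ as $p\to p_c$, and this is the lower bound. For the upper bound, we combine \eqref{eq:digit-1} with the case $p=1$ of \eqref{eq:error}. Since $\gamma(1)>0$, the result is $\|m_{A_j}\|_{1,b_j}\leq2^{\gamma(1)j+O(\sqrt j)}$. If $B_{j-1}\leq R<B_j$, Lemma~\ref{lem:product} now gives
$$\int_{|\xi|\leq R}|\widehat\mu|
\leq\left(\int_{-B_j}^{B_j}|\widehat\nu|\right)^n
\leq2^{O(j^{3/2})}B_{j-1}^{n\gamma(1)}
\lesssim_\varepsilon R^{n-\frac\alpha2-\kappa+\varepsilon},$$
because $n\gamma(1)=n-\frac\alpha2-\kappa$. This holds for every $R\geq1$, and $|\widehat\psi(\xi)|\lesssim(1+|\xi|)^{-n-1}$, so
$$\|H_R\|_1\lesssim\sum_{k\geq0}2^{-k(n+1)}\int_{|\xi|\leq2^kR}|\widehat\mu|
\lesssim_\varepsilon R^{n-\frac\alpha2-\kappa+\varepsilon}.$$
By \eqref{eq:L2} we have $R^{\frac n2}\|H_R\|_2\gtrsim R^{n-\frac\alpha2}$, and dividing gives $\operatorname{FR}_{\mu,R}(1)\lesssim_\varepsilon R^{-\kappa+\varepsilon}$.
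\end{proof}

\begin{remark}
The term $\sqrt j$ in the definition of $\ell_j$ serves only to reach $p=p_c$, and everything else holds if it is replaced by $1$. With it, the two theorems are exactly complementary. For $0\leq2\kappa<\alpha<n$, a nonzero measure with these parameters can have its Fourier transform in $L^p$ if and only if $p>p_c$, or $p=p_c$ and $\kappa>0$. In particular, the endpoint conclusion of Theorem~\ref{thm:synthesis} does not extend to any positive $\kappa$, and the uniform ratio bound assumed in \cite[Proposition~1.3]{DI} cannot be replaced by the corresponding bound on $\kappa_\mu(f)$.
\end{remark}

\end{document}
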